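\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\IP}{\mathsf{IP}}
\newcommand{\F}{\mathbb F}
\newcommand{\Eq}{\mathbb E}
\newcommand{\Loc}{\mathcal L}
\newcommand{\Adm}{\mathcal A}
\newcommand{\Complete}{\mathrm{Complete}}
\newcommand{\Sample}{\mathrm{Sample}}
\DeclareMathOperator{\size}{Size}
\DeclareMathOperator{\pos}{pos}
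\DeclareMathOperator{\negv}{neg}

\title{Inner Product Has Complexity $\widetilde\Theta(2^{n/2})$ in Depth-Three Circuits\\ with Bottom Fan-in Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golovnev, Kulikov, and Williams (ITCS'21) asked how many $3$-CNFs are needed to write the Inner Product function $\IP_n(x,y)=x_1y_1\oplus\dots\oplus x_ny_n$ as their disjunction. The answer was known to lie between $\Omega(2^{n/3})$ and $O(2^{0.692n})$. We improve both bounds and settle the question: up to a factor $O(n)$, the $\Sigma_3^3$ complexity of $\IP_n$ is $2^{n/2}$. The upper bound is built from a single block of four clauses. The lower bound follows from a sharp weighted count of the locally minimal solutions of an arbitrary $3$-CNF, which is proved in two steps.

\begin{enumerate}
\item \emph{Covering solutions by seeds.} Once the monotone clauses have been removed by branching, a set of variables can be completed to a solution by binary choices. Following the recent work of Gurumukhani et al.\ on Majority, we turn this into a covering linear program (LP) whose cost bounds the total weight of the solutions.

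\item \emph{Acyclic sets of critical clauses.} We exhibit a solution of this LP whose cost matches the construction exactly. Its feasibility reduces to an inequality for the acyclic vertex sets of a digraph with out-degrees at most two, which we prove by a short induction.
\end{enumerate}
\end{abstract}

\section{Introduction}

Depth-three circuits are simple enough to admit exponential lower bounds, and strong enough that better bounds would have consequences for general computation. Valiant \cite{Val77} proved that circuits of linear size and logarithmic depth collapse to depth three in size $2^{O(n/\log\log n)}$. Golovnev, Kulikov, and Williams \cite{GKW21} proved that a circuit of size $s$ and arbitrary depth is a disjunction of $2^{s/3.9}$ many $16$-CNFs. A disjunction of $k$-CNFs is called a $\Sigma_3^k$ circuit, and we write $\size_3^k(f)$ for the least number of $k$-CNFs whose disjunction is $f$. For constant $k$ this agrees with the number of gates up to a polynomial factor.

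The base of the exponential in $\size_3^k(f)$ is known for very few natural functions once $k\ge3$. Paturi, Pudl\'ak, and Zane \cite{PPZ99} determined it for Parity and every $k$. Gurumukhani, Kleber, Paturi, Rosin, Saks, and Talebanfard \cite{GKPRST26} recently determined it for Majority and $k=3$. In this paper we consider the Inner Product function
\[
\IP_n(x,y)=x_1y_1\oplus\dots\oplus x_ny_n,\qquad x,y\in\{0,1\}^n .
\]
The following problem was posed in \cite{GKW21} and taken up by Frankl, Gryaznov, and Talebanfard \cite{FGT22}.

\begin{problem}\label{prob:ip}
Determine $\size_3^3(\IP_n)$.
\end{problem}

\paragraph*{Bottom fan-in two.}
Most of the subsequent progress concerns the easier case $k=2$. G\"o\"os, Guan, and Mosnoi \cite{GGM24} described the complexity by a covering LP and used a product distribution on the inputs to prove a lower bound of $\Omega((9/5)^n)$. Their upper bound was improved by Amano \cite{Ama23}. Gurumukhani, Kleber, Paturi, Rosin, and Talebanfard \cite{GKPRT26} then constructed circuits of size $\mathrm{poly}(n)(9/5)^n$, which closed this case.

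\paragraph*{Bottom fan-in three.}
Setting $y=1^n$ turns $\IP_n$ into Parity, so $\size_3^3(\IP_n)=\Omega(2^{n/3})$ by \cite{PPZ99}. An upper bound of $O(3^{n/2})=O(2^{0.793n})$ appears in \cite{GKW21}, and Amano \cite{Ama23} lowered it to $O(2^{0.692n})$. To our knowledge, these were the best published bounds for Problem~\ref{prob:ip}.

\subsection{Our Results}

We solve Problem~\ref{prob:ip} up to a factor linear in $n$. The main result is an extremal inequality that holds for all $3$-CNFs. We identify an assignment with its set of true variables. A solution is \emph{locally minimal} if deleting any one of its elements gives a non-solution.

\begin{theorem}[Weighted counting for $3$-CNFs]\label{thm:main}
Let $\F$ be a $3$-CNF on $2n$ variables that are divided into $n$ pairs. Let $\Loc(\F)$ be the family of locally minimal solutions of $\F$ that contain at most one variable of each pair. Then
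\[
\sum_{U\in\Loc(\F)}2^{-|U|}\le 2^{n/2}.
\]
For every even $n$ there is a $3$-CNF that attains this bound.
\end{theorem}

\begin{corollary}\label{cor:ip}
For every $n\ge1$ we have $\size_3^3(\IP_n)\ge2^{n/2-1}$. Together with the construction of Section~\ref{sec:construction}, this gives
\[
2^{n/2-1}\le\size_3^3(\IP_n)\le(n+2)\,2^{n/2+1}.
\]
\end{corollary}

The proof also gives a sampler, whose guarantee is optimal by the equality case of Theorem~\ref{thm:main}.

\begin{theorem}[Sampling locally minimal solutions]\label{thm:sample}
There is a randomized algorithm with polynomial expected running time that, given $\F$ as in Theorem~\ref{thm:main}, outputs each $U\in\Loc(\F)$ with probability at least $2^{-|U|-n/2}$.
\end{theorem}

\subsection{Our Techniques}

\paragraph*{One building block.}
The equation $x_iy_i=x_jy_j$ involves four variables, but it is a $3$-CNF. We impose it along a random perfect matching of the indices. This certifies that the inner product is even, and it accepts any fixed input of even inner product with probability at least $2^{-n/2}$. Covering a function by random symmetric images of a product of small blocks is the method used for $k=2$ in \cite{GGM24,GKPRT26}.

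\paragraph*{The hard distribution.}
For the lower bound we let each $(x_i,y_i)$ be $(1,1)$ with probability $1/2$, and each of $(0,1)$ and $(1,0)$ with probability $1/4$. After all variables are negated, an input becomes a set $U$ with at most one variable from each pair. Its probability is $2^{-n}2^{-|U|}$, and the value of $\IP_n$ is determined by the parity of $|U|$. This leads to the sum in Theorem~\ref{thm:main}.

\paragraph*{The covering LP.}
The central idea is taken from \cite[Section~4]{GKPRST26}. If every clause has at most two positive literals, then the minimal solutions $U$ containing a given set $A$ satisfy the Kraft-type inequality $\sum_U2^{-|U\setminus A|}\le1$. One then combines these inequalities, over many \emph{seeds} $A$, with fractional multipliers. Each solution may collect its coverage from many seeds, so little is lost to overcounting. Completing a random seed is also the principle behind monotone local search \cite{FGLS19}.

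In \cite{GKPRST26} the solutions being counted have minimum size, and the seeds are the transversals of the monotone clauses. Our solutions are only locally minimal, and a completion that is heading for $U$ may stop at a smaller solution inside $U$. We therefore remove the monotone clauses first, use every set with at most one variable per pair as a seed, and determine which seeds can reach $U$.

\paragraph*{Acyclic sets.}
As in \cite{PPZ99}, every element of $U$ has a critical clause. The negative literals of these clauses define a digraph on $U$, and the seed $U\setminus R$ can reach $U$ whenever $R$ is acyclic. A vertex of out-degree two makes acyclic sets scarcer. However, its clause has room for only one positive literal, and we show that such a vertex never costs a binary choice. This saves a factor of two over the Kraft inequality, and Lemma~\ref{lem:acyclic} shows that the saving is enough. That lemma is similar in spirit to the lower bounds for independence polynomials in \cite{SSSZ19}. None of our proofs relies on an outside result.

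\section{CNFs and Locally Minimal Solutions}

A \emph{clause} is a disjunction of literals on distinct variables, and a $3$-CNF on a set $V$ of variables is a conjunction of clauses with at most three literals each. We write $\pos(C)$ and $\negv(C)$ for the sets of variables that occur positively and negatively in $C$. Thus a set $A\subseteq V$ \emph{falsifies} $C$ if and only if
\[
\negv(C)\subseteq A\qquad\text{and}\qquad\pos(C)\cap A=\emptyset .
\]
A \emph{solution} is a set that falsifies no clause. A clause is \emph{monotone} if $\negv(C)=\emptyset$. The empty clause is allowed and is monotone.

\begin{definition}[Critical clauses]
Let $U$ be a solution and let $v\in U$. A clause $C$ is \emph{critical} for $v$ in $U$ if
\[
\pos(C)\cap U=\{v\}\qquad\text{and}\qquad\negv(C)\subseteq U .
\]
\end{definition}

The critical clauses for $v$ are exactly the clauses falsified by $U\setminus\{v\}$. Hence $U$ is locally minimal if and only if each of its elements has a critical clause.

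Restrictions can break up pairs, so we allow unpaired variables.

\begin{definition}[Admissible sets]
Every variable set $V$ comes with a partition into parts of size two and one, called \emph{pairs} and \emph{singles}. We denote their numbers by $p(V)$ and $s(V)$. A subset of $V$ is \emph{admissible} if it contains at most one variable of each pair.
\end{definition}

\begin{notation}
We write $\Adm(V)$ for the family of admissible sets. For a $3$-CNF $\F$ on $V$, we write $\Loc(\F)$ for the family of its admissible locally minimal solutions, and we put
\[
Z(\F)=\sum_{U\in\Loc(\F)}2^{-|U|}.
\]
Throughout, $\lambda=\sqrt2-1$. Note that $\lambda>0.41$ and $\lambda(\lambda+2)=1$.
\end{notation}

\subsection{Circuits and Locally Minimal Solutions}

Put $a_i=\neg x_i$ and $b_i=\neg y_i$, and let $V_n$ be the variable set with the $n$ pairs $\{a_i,b_i\}$. Every $3$-CNF in $x,y$ is a $3$-CNF on $V_n$.

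\begin{fact}\label{fact:circuit}
Let $n\ge1$. If $Z(\F)\le K$ for every $3$-CNF $\F$ on $V_n$, then $\size_3^3(\IP_n)\ge2^{n-1}/K$.
\end{fact}

\begin{proof}
For $U\in\Adm(V_n)$, exactly $n-|U|$ of the products $x_iy_i$ equal $1$. So $\IP_n$ accepts $U$ if and only if $n-|U|$ is odd.

Suppose that $\IP_n=\F^{(1)}\vee\dots\vee\F^{(N)}$. An accepted admissible set $U$ is a solution of some $\F^{(\ell)}$. For $v\in U$, the set $U\setminus\{v\}$ is admissible and has the other parity, so it is not a solution of $\F^{(\ell)}$. Hence $U\in\Loc(\F^{(\ell)})$. There are $2^t\binom nt$ admissible sets of size $t$, and therefore
\[
NK\ge\sum_{\ell=1}^NZ(\F^{(\ell)})\ge\sum_{t:\ n-t\text{ odd}}2^t\binom nt2^{-t}=2^{n-1}.\qedhere
\]
\end{proof}

\section{Constructions for Inner Product}\label{sec:construction}

\subsection{The equality block}

\begin{definition}
For distinct $i,j\in[n]$, let
\[
\Eq_{ij}=(\neg x_i\vee\neg y_i\vee x_j)\wedge(\neg x_i\vee\neg y_i\vee y_j)\wedge(\neg x_j\vee\neg y_j\vee x_i)\wedge(\neg x_j\vee\neg y_j\vee y_i).
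\]
For even $n$ and a perfect matching $M$ of $[n]$, let $\Eq_M=\bigwedge_{\{i,j\}\in M}\Eq_{ij}$.
\end{definition}

The first two clauses say that $x_iy_i\le x_jy_j$, and the last two say that $x_jy_j\le x_iy_i$. Write $I(x,y)=\{i:x_iy_i=1\}$.

\begin{fact}\label{fact:block}
The formula $\Eq_M$ accepts $(x,y)$ if and only if $I(x,y)$ is a union of edges of $M$. As a formula on $V_n$, it has $Z(\Eq_M)=2^{n/2}$.
\end{fact}

\begin{proof}
The first statement is immediate. In the negated variables, $\Eq_{ij}$ says that $a_i\vee b_i$ and $a_j\vee b_j$ have the same value. Its admissible solutions are the empty set and the four sets with one variable from each of the two pairs. Their total weight is $1+4\cdot\frac14=2$. All admissible solutions of $\Eq_M$ have even size, so they are locally minimal. The total weight is multiplicative over the $n/2$ blocks.
\end{proof}

\subsection{Circuits for all $n$}

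\begin{lemma}\label{lem:matching}
Let $I\subseteq[2m]$ have even size, and let $M$ be a uniformly random perfect matching of $[2m]$. Then $I$ is a union of edges of $M$ with probability at least $2^{-m}$.
\end{lemma}

\begin{proof}
Let $|I|=2j$. With the convention $(-1)!!=1$, the probability is
\[
P(m,j)=\frac{(2j-1)!!\,(2m-2j-1)!!}{(2m-1)!!}.
\]
We use induction on $m$, starting from $P(0,0)=1$. Let $m\ge1$. By symmetry we may assume that $2j\le m$. If $2j\le m-1$, then
\[
\frac{P(m,j)}{P(m-1,j)}=\frac{2m-2j-1}{2m-1}\ge\frac{m}{2m-1}>\frac12 .
\]
If $2j=m$, then
\[
\frac{P(m,j)}{P(m-2,j-1)}=\frac{(2j-1)^2}{(4j-1)(4j-3)}=\frac{(2j-1)^2}{4(2j-1)^2-1}>\frac14 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
For every $n\ge1$ we have $\size_3^3(\IP_n)\le(n+2)\,2^{n/2+1}$.
\end{theorem}

\begin{proof}
Let $2m$ be the even number in $\{n+1,n+2\}$. Choose $N=2m\cdot2^m$ perfect matchings of $[2m]$ independently and uniformly. By Lemma~\ref{lem:matching}, the expected number of even sets that are not a union of edges of any one chosen matching is at most
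\[
2^{2m}(1-2^{-m})^N\le(2/e)^{2m}<1 .
\]
Fix a choice for which there is no such set. By Fact~\ref{fact:block}, the disjunction of the corresponding formulas $\Eq_M$ is $\neg\IP_{2m}$. Set $x_{n+1}=y_{n+1}=1$ and, if $2m=n+2$, also set $x_{n+2}=y_{n+2}=0$. The restricted circuit computes $\IP_n$, and $N\le(n+2)2^{n/2+1}$.
\end{proof}

\section{LP formulation for bounding the weight of solutions}\label{sec:LP}

Throughout this section, $\F$ is a $3$-CNF on $V$ \emph{with no monotone clause}. Every clause therefore has at least one negative literal and at most two positive literals. Monotone clauses are treated in Section~\ref{sec:restrictions}.

Fix an order of the clauses. For a seed $A\subseteq V$, the randomized procedure $\Complete(A)$ repeats the following steps.
\begin{enumerate}
\item If $A$ is a solution, output $A$ and stop.
\item Let $C$ be the first clause falsified by $A$. If $\pos(C)=\emptyset$, stop with failure.
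\item Add a uniformly random variable of $\pos(C)$ to $A$.
\end{enumerate}
Each round that does not stop adds a new variable, so the procedure terminates. Let $\pi(A,U)$ be the probability that $\Complete(A)$ outputs $U$. For every seed $A$ we have the packing constraint
\begin{equation}\label{eq:packing}
\sum_{U\in\Loc(\F)}\pi(A,U)\le1 .
\end{equation}
It takes the place of the inequality $\sum_U2^{-|U\setminus A|}\le1$ in \cite{GKPRST26}.

\subsection{The covering program}

We give the constraint of each admissible seed $A$ a multiplier $f(A)$, and we require every solution to receive at least its own weight:
\begin{equation}
\boxed{
\begin{aligned}
\min\quad&\sum_{A\in\Adm(V)}f(A)\\
\text{subject to}\quad&\sum_{A\in\Adm(V)}f(A)\,\pi(A,U)\ge2^{-|U|}&&(U\in\Loc(\F)),\\
&f(A)\ge0&&(A\in\Adm(V)).
\end{aligned}}
\tag{P}\label{eq:cover}
\end{equation}

\begin{fact}\label{fact:duality}
If $f$ is feasible for \eqref{eq:cover}, then $Z(\F)\le\sum_Af(A)$.
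\end{fact}

\begin{proof}
Sum the covering constraints over $U\in\Loc(\F)$, exchange the order of summation, and apply \eqref{eq:packing}.
\end{proof}

We will use the same multipliers for every formula, namely
\[
f^*(A)=(\lambda/2)^{|A|}.
\]
Their cost factors over the pairs and singles:
\begin{equation}\label{eq:cost}
\sum_{A\in\Adm(V)}f^*(A)=(1+\lambda)^{p(V)}\Bigl(1+\frac\lambda2\Bigr)^{s(V)}\le2^{p(V)/2}\Bigl(\frac54\Bigr)^{s(V)} .
\end{equation}
What has to be shown is that $f^*$ is feasible.

\subsection{Coverage and acyclic sets}

\begin{definition}[Labelled digraphs]
A \emph{labelled digraph} $D$ is a finite digraph without loops or repeated arcs, in which each vertex $v$ has a label $g(v)\in\{1,2\}$ and has out-degree $d(v)\le g(v)$. Two opposite arcs are allowed, and they form a cycle. A set $R\subseteq V(D)$ is \emph{acyclic} if the subgraph induced by $R$ has no directed cycle. We define
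\[
\Phi(D)=\sum_{R\text{ acyclic}}\lambda^{|V(D)\setminus R|}\prod_{v\in R}g(v).
\]
\end{definition}

Fix $U\in\Loc(\F)$. For each $v\in U$ we choose a critical clause $C_v$ and a label as follows.
\begin{itemize}
\item If $v$ has a critical clause with two positive literals, let $C_v$ be such a clause and put $g(v)=1$.
\item Otherwise, let $C_v$ be any critical clause for $v$ and put $g(v)=2$.
\end{itemize}
Let $D_U$ be the digraph on $U$ with an arc $v\to u$ for every $u\in\negv(C_v)$. In both cases $\negv(C_v)\subseteq U\setminus\{v\}$ and $|\negv(C_v)|\le g(v)$. So $D_U$ is a labelled digraph.

\begin{lemma}\label{lem:reach}
If $R\subseteq U$ is acyclic in $D_U$, then
\[
\pi(U\setminus R,\,U)\ge\prod_{v\in R}\frac{g(v)}2 .
\]
\end{lemma}

\begin{proof}
We use induction on $|R|$. If $R=\emptyset$, the procedure outputs $U$ at once. Let $R\ne\emptyset$ and put $A=U\setminus R$.

Since $R$ is acyclic, some $v\in R$ has no out-neighbour in $R$. Then $\negv(C_v)\subseteq A$. Also $\pos(C_v)\cap A=\emptyset$, because $\pos(C_v)\cap U=\{v\}$. So $A$ is not a solution, and the procedure selects a falsified clause $C$, which need not be $C_v$.

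We have $\negv(C)\subseteq A\subseteq U$, and $U$ satisfies $C$. Hence $\pos(C)\cap U$ is nonempty, and it lies in $R$ because $A$ falsifies $C$. If the procedure adds a variable $u\in R$, it continues from $U\setminus(R\setminus\{u\})$. The set $R\setminus\{u\}$ is acyclic, so by induction the procedure then outputs $U$ with probability at least $\prod_{w\in R\setminus\{u\}}g(w)/2$. There are two cases.

If $\pos(C)\subseteq R$, the added variable $u$ lies in $R$ with certainty. The bound follows since $g(u)/2\le1$.

Otherwise $C$ has two positive variables and exactly one of them, say $u$, lies in $U$. Then $C$ is a critical clause for $u$ with two positive literals, so $g(u)=1$. The procedure adds $u$ with probability $1/2=g(u)/2$, and the bound follows again.
\end{proof}

All subsets of $U$ are admissible. Lemma~\ref{lem:reach} therefore gives
\begin{equation}\label{eq:coverage}
\sum_{A\in\Adm(V)}f^*(A)\,\pi(A,U)\ge\sum_{R\text{ acyclic}}\Bigl(\frac\lambda2\Bigr)^{|U\setminus R|}\prod_{v\in R}\frac{g(v)}2=2^{-|U|}\,\Phi(D_U).
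\end{equation}
Thus $f^*$ is feasible provided that $\Phi(D)\ge1$ for every labelled digraph $D$. For a nonempty admissible solution of the equality block, $D_U$ is a cycle of length two with both labels equal to $1$, and $\Phi(D_U)=\lambda^2+2\lambda=1$. This is the reason for the choice of $\lambda$.

\section{Main Theorem}

We first prove the inequality $\Phi(D)\ge1$, which settles the case of formulas without monotone clauses. We then extend the bound to all $3$-CNFs.

\subsection{Simultaneous lower bounds for acyclic sets}

For the induction we need a stronger statement, which rewards vertices whose out-degree is smaller than their label. Define $\omega(g,d)$ by the following table.
\[
\begin{array}{c|ccc}
 & d=0 & d=1 & d=2\\ \hline
g=1 & 1+\lambda & 1 & \\
g=2 & 2+\lambda & 4/3 & 1
\end{array}
\]
By inspection,
\begin{equation}\label{eq:omega}
1\le\omega(g,d)\le g+\lambda,
\qquad\text{and}\qquad
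\omega(g,d-1)\ge\tfrac43\,\omega(g,d)\quad\text{for }1\le d\le g .
\end{equation}
For a vertex $v$ of $D$, write $\omega_D(v)=\omega(g(v),d(v))$.

\begin{lemma}\label{lem:acyclic}
Every labelled digraph $D$ satisfies
\[
\Phi(D)\ge\prod_{v\in V(D)}\omega_D(v)\ge1 .
\]
\end{lemma}

We prove the first inequality by induction on the number of vertices. The empty digraph has $\Phi=1$. Labels never change in the proof, and out-degrees never increase. By \eqref{eq:omega}, the value of $\omega$ at a surviving vertex therefore never decreases.

Call a vertex $v$ \emph{transient} if $d(v)=0$, or if $d(v)=1$ and the out-neighbour of $v$ has no arc back to $v$. We use the first of the following three cases that applies.

\subsubsection{A transient vertex}

Let $v$ be transient. We prove the bound
\begin{equation}\label{eq:transient}
\Phi(D)\ge(g(v)+\lambda)\prod_{u\ne v}\omega_D(u),
\end{equation}
which suffices by \eqref{eq:omega}.

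The acyclic sets that avoid $v$ contribute $\lambda\,\Phi(D-v)$. For the sets that contain $v$, we define a labelled digraph $D'$ on $V(D)\setminus\{v\}$. If $d(v)=0$, let $D'=D-v$. If $v$ has the out-neighbour $w$, obtain $D'$ from $D-v$ by adding the arc $u\to w$, unless it is already present, for every arc $u\to v$ of $D$. No loop arises, because there is no arc $w\to v$. No out-degree in $D'$ is larger than in $D$.

If $R$ is acyclic in $D'$, then $R\cup\{v\}$ is acyclic in $D$. Indeed, a cycle that avoids $v$ is also a cycle of $D'$. A cycle through $v$ contains a path $u\to v\to w$, and replacing this path by $u\to w$ gives a cycle of $D'$. Hence
\[
\Phi(D)\ge\lambda\,\Phi(D-v)+g(v)\,\Phi(D').
\]
The induction hypothesis for $D-v$ and $D'$ now gives \eqref{eq:transient}.

\subsubsection{A vertex of out-degree one}

Suppose that no vertex is transient and that $d(v)=1$. Let $w$ be the out-neighbour of $v$, so that $w\to v$ is also an arc. In a set that avoids $w$, the vertex $v$ lies on no cycle. Counting the sets that avoid $v$, and the sets that contain $v$ and avoid $w$, we get
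\begin{equation}\label{eq:twocycle}
\Phi(D)\ge\lambda\,\Phi(D-v)+\lambda\,g(v)\,\Phi(D-v-w).
\end{equation}
Put $\Omega=\prod_{u\ne v,w}\omega_D(u)$. By induction,
\begin{equation}\label{eq:twobounds}
\Phi(D-v)\ge\omega\bigl(g(w),d(w)-1\bigr)\,\Omega
\qquad\text{and}\qquad
\Phi(D-v-w)\ge\Omega .
\end{equation}
We must show that $\Phi(D)/\Omega\ge\omega_D(v)\,\omega_D(w)$.

\paragraph{The vertex $w$ has out-degree one.}
By \eqref{eq:twocycle} and \eqref{eq:twobounds}, we have $\Phi(D)/\Omega\ge\lambda(\lambda+g(v)+g(w))$. The table lists the three possibilities, using $\lambda(\lambda+2)=1$.
\[
\begin{array}{c|c|c}
g(v)+g(w) & \lambda(\lambda+g(v)+g(w)) & \omega_D(v)\,\omega_D(w)\\ \hline
2 & 1 & 1\\
3 & 1+\lambda>1.41 & 4/3\\
4 & 1+2\lambda>1.82 & 16/9
\end{array}
\]
In each row the middle entry is at least the last one.

\paragraph{The vertex $w$ has out-degree two.}
Now $g(w)=2$ and $\omega_D(w)=1$. The target is therefore $1$ if $g(v)=1$, and $4/3$ if $g(v)=2$. Let $w'\ne v$ be the other out-neighbour of $w$.

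Suppose first that $w'\to w$ is an arc. Then $w'$ has smaller out-degree in $D-v-w$ than in $D$, so induction and \eqref{eq:omega} give $\Phi(D-v-w)\ge\frac43\Omega$. Also $\Phi(D-v)\ge\frac43\Omega$ by \eqref{eq:twobounds}. Hence
\[
\Phi(D)/\Omega\ge\tfrac43\lambda\,(1+g(v)).
\]
The right side is $\frac83\lambda>1$ for $g(v)=1$, and $4\lambda>\frac43$ for $g(v)=2$.

Suppose next that $w'\to w$ is not an arc. Then $w$ is transient in $D-v$. Applying \eqref{eq:transient} to $D-v$ gives $\Phi(D-v)\ge(2+\lambda)\Omega$. Hence
\[
\Phi(D)/\Omega\ge\lambda(2+\lambda)+\lambda\,g(v)\ge1+\lambda>\tfrac43 .
\]

\subsubsection{All vertices have out-degree two}

In the remaining case every label is $2$ and $\prod_v\omega_D(v)=1$. The average in-degree is two, so some vertex $v$ has two distinct in-neighbours. Both have out-degree one in $D-v$, and so $\Phi(D-v)\ge(4/3)^2$ by induction.

Let $w,w'$ be the out-neighbours of $v$. In a set that avoids both of them, $v$ lies on no cycle. Therefore
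\[
\Phi(D)\ge\lambda\,\Phi(D-v)+2\lambda^2\,\Phi(D-v-w-w')\ge\tfrac{16}9\lambda+2\lambda^2>0.72+0.33>1 .
\]
This proves Lemma~\ref{lem:acyclic}.\qed

\medskip
Put $\beta(V)=2^{p(V)/2}(5/4)^{s(V)}$.

\begin{proposition}\label{prop:nomonotone}
If $\F$ is a $3$-CNF on $V$ with no monotone clause, then $f^*$ is feasible for \eqref{eq:cover}, and $Z(\F)\le\beta(V)$.
\end{proposition}

\begin{proof}
Feasibility follows from \eqref{eq:coverage} and Lemma~\ref{lem:acyclic}. The bound follows from Fact~\ref{fact:duality} and \eqref{eq:cost}.
\end{proof}

\subsection{Restrictions}\label{sec:restrictions}

Now let $\F$ be an arbitrary $3$-CNF on $V$, and let $v\in V$. We define two restricted formulas. In each of them, satisfied clauses and false literals are deleted.
\begin{itemize}
\item $\F_0$ is obtained by setting $v=0$. Its variable set is $V_0=V\setminus\{v\}$. If $v$ has a partner, that partner becomes a single.
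\item $\F_1$ is obtained by setting $v=1$ and setting the partner of $v$, if there is one, to $0$. Its variable set $V_1$ is $V$ without the part containing $v$.
\end{itemize}

\begin{fact}\label{fact:restrict}
Let $U\in\Loc(\F)$. If $v\notin U$, then $U\in\Loc(\F_0)$. If $v\in U$, then $U\setminus\{v\}\in\Loc(\F_1)$. Consequently,
\[
Z(\F)\le Z(\F_0)+\tfrac12Z(\F_1).
\]
\end{fact}

\begin{proof}
A set $W\subseteq V_0$ solves $\F_0$ if and only if it solves $\F$. A set $W\subseteq V_1$ solves $\F_1$ if and only if $W\cup\{v\}$ solves $\F$. If $v\in U$, then $U\setminus\{v\}\subseteq V_1$ because $U$ is admissible. Apply the relevant equivalence to $W=U\setminus\{v\}$ and to each set obtained from $W$ by deleting one element.
\end{proof}

As in \cite{GKPRST26}, we prove better bounds for formulas with short monotone clauses, and we record them in a budget. Let
\[
c_0=0,\qquad c_1=\frac25,\qquad c_2=\frac{18}{25},\qquad c_3=1 .
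\]

\begin{definition}[Budget]
If a shortest monotone clause of $\F$ has $j$ literals, put $B(\F)=c_j\,\beta(V)$. If $\F$ has no monotone clause, put $B(\F)=\beta(V)$.
\end{definition}

\begin{lemma}\label{lem:budget}
If $v$ belongs to a shortest monotone clause of $\F$, then
\[
B(\F_0)+\tfrac12B(\F_1)\le B(\F).
\]
\end{lemma}

\begin{proof}
Let this clause have $j\ge1$ literals. Then $\F_0$ has a monotone clause with $j-1$ literals. Since $c_0\le c_1\le c_2\le c_3=1$, we get $B(\F_0)\le c_{j-1}\beta(V_0)$ and $B(\F_1)\le\beta(V_1)$.

If $v$ is paired, then $\beta(V_0)=\frac{5}{4\sqrt2}\beta(V)$ and $\beta(V_1)=\frac1{\sqrt2}\beta(V)$. If $v$ is single, then $\beta(V_0)=\beta(V_1)=\frac45\beta(V)$. So $\bigl(B(\F_0)+\frac12B(\F_1)\bigr)/\beta(V)$ is bounded by the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
j & v\text{ paired: }\frac1{\sqrt2}\bigl(\frac54c_{j-1}+\frac12\bigr) & v\text{ single: }\frac45\bigl(c_{j-1}+\frac12\bigr) & c_j\\ \hline
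1 & \frac1{2\sqrt2}<0.36 & 0.4 & 0.4\\
2 & \frac1{\sqrt2}<0.71 & 0.72 & 0.72\\
3 & \frac7{5\sqrt2}=\sqrt{49/50} & 0.976 & 1
\end{array}
\]
Every entry in row $j$ is at most $c_j$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{theorem}[Simultaneous upper bounds]\label{thm:budget}
Every $3$-CNF $\F$ on $V$ satisfies
\[
Z(\F)\le B(\F)\le2^{p(V)/2}\,(5/4)^{s(V)}.
\]
\end{theorem}

\begin{proof}
The second inequality holds by definition. We prove the first by induction on $|V|$. If $\F$ contains the empty clause, then $Z(\F)=0$. If $\F$ has no monotone clause, Proposition~\ref{prop:nomonotone} applies. These two cases include $V=\emptyset$.

Otherwise, choose $v$ in a shortest monotone clause. By Fact~\ref{fact:restrict}, the induction hypothesis, and Lemma~\ref{lem:budget},
\[
Z(\F)\le Z(\F_0)+\tfrac12Z(\F_1)\le B(\F_0)+\tfrac12B(\F_1)\le B(\F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ip}]
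Theorem~\ref{thm:budget} with $n$ pairs and no singles gives $Z(\F)\le2^{n/2}$, and Fact~\ref{fact:block} gives equality for even $n$. Fact~\ref{fact:circuit} then yields $\size_3^3(\IP_n)\ge2^{n-1}/2^{n/2}$. The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\section{Algorithmic aspect}

We turn the induction into a sampler by the method of \cite[Section~6]{GKPRST26}, in which a branch is chosen according to its share of the budget. The algorithm $\Sample(\F)$ works as follows.

\begin{enumerate}
\item If $\F$ contains the empty clause, fail.
\item If $\F$ has no monotone clause, draw $A\in\Adm(V)$ with probability proportional to $f^*(A)$, and return the result of $\Complete(A)$.
\item Otherwise, let $v$ be a variable of a shortest monotone clause. With probability $B(\F_0)/B(\F)$, return $\Sample(\F_0)$. With probability $B(\F_1)/(2B(\F))$, return $\{v\}\cup\Sample(\F_1)$. With the remaining probability, or if the recursive call fails, fail.
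\end{enumerate}

Step~3 is well defined by Lemma~\ref{lem:budget}. In Step~2 the seed is drawn independently in each pair and each single. The algorithm makes $O(|V|)$ random choices. Their probabilities come from a fixed finite set of algebraic numbers, so each choice can be made from fair coins in constant expected time.

\begin{lemma}\label{lem:sample}
For every $U\in\Loc(\F)$, the algorithm $\Sample(\F)$ outputs $U$ with probability at least $2^{-|U|}/B(\F)$.
\end{lemma}

\begin{proof}
A formula that has a solution has no empty clause, so all budgets in the denominators below are positive. We use induction on $|V|$.

In Step~2 the probability of $U$ is
\[
\frac{\sum_Af^*(A)\,\pi(A,U)}{\sum_Af^*(A)}\ge\frac{2^{-|U|}}{\beta(V)}
\]
by Proposition~\ref{prop:nomonotone} and \eqref{eq:cost}.

In Step~3 we use Fact~\ref{fact:restrict}. According to whether $v\notin U$ or $v\in U$, the probability of $U$ is at least
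\[
\frac{B(\F_0)}{B(\F)}\cdot\frac{2^{-|U|}}{B(\F_0)}
\qquad\text{or}\qquad
\frac{B(\F_1)}{2B(\F)}\cdot\frac{2^{-(|U|-1)}}{B(\F_1)} .
\]
Both expressions equal $2^{-|U|}/B(\F)$.
\end{proof}

When $V$ consists of $n$ pairs we have $B(\F)\le2^{n/2}$, and Theorem~\ref{thm:sample} follows.

\section{Conclusions}

The base of the exponential in $\size_3^k(\IP_n)$ is now known for $k=2$, where it is $9/5$, and for $k=3$, where it is $\sqrt2$. It remains open for $k\ge4$. For odd $k=2m-1$, the statement that an even number of $m$ given products vanish is a $k$-CNF, and for $m=2$ it is our equality block. We have no matching lower bound for $m\ge3$. Our argument depends on the fact that a critical clause of width three cannot have both a second positive literal and a second negative literal.

For $k=3$ the two bounds differ by a factor $O(n)$, which comes from the union bound in Theorem~\ref{thm:upper}. It would disappear if there were $O(2^m)$ perfect matchings of $[2m]$ such that every even set is a union of edges of one of them. We do not know whether such a family exists.

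\section{AI disclosure}

This paper, including its proofs, was produced by an AI model. The proofs use no computer calculation and have not been formally verified.

\end{document}
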